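\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\Sph{{\mathbb S}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Zc{{\mathcal Z}}
\def\Lc{{\mathcal L}}
\def\Nc{{\mathcal N}}
\def\Bc{{\mathcal B}}
\def\Oc{{\mathcal O}}
\def\eqlaw{\stackrel{d}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{On the tallest soliton in white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of the focusing Zakharov--Shabat operator whose potential is a complex white noise on an interval of length $L$. They describe the solitons that the noise contains as a datum for the cubic Schr\"odinger equation. If $A_{L,\Lambda}$ is the largest amplitude of a soliton with frequency in $[0,\Lambda]$, we show that
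$$A_{L,\Lambda}-\log (L\Lambda)-\log\log (L\Lambda)+\log\pi$$
converges in law to a standard Gumbel variable as $L\Lambda\to\infty$, and that the highest eigenvalues converge to a Poisson process. The length $L$ is allowed to stay fixed. We also give a proof of the formula of Kazakopoulos and Moustakas for the density of solitons. The main tool is an exact identity in law: removing a soliton from white noise leaves a white noise, up to an explicit weight.
\end{abstract}

\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

Take a pulse $q(t)$ supported in $[0,L]$ as the datum at $\tau=0$ for the focusing nonlinear Schr\"odinger equation $iq_\tau+q_{tt}+2|q|^2q=0$. According to Zakharov and Shabat \cite{ZS}, its solitons are given by the values of $\lambda$ in the upper half-plane $\HH$ for which the system
$$\psi'=\begin{pmatrix}-i\lambda& q\\ -\bar q& i\lambda\end{pmatrix}\psi$$
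has a non-zero solution in $L^2(\R,\C^2)$. An eigenvalue $\lambda=\xi+i\eta$ corresponds to a soliton with amplitude $2\eta$ and velocity $-4\xi$. We call $\xi$ its frequency.

In this paper $q=dB/dt$ on $[0,L]$, where the real and imaginary parts of $B$ are independent standard Brownian motions. The transfer matrix is the solution of the Stratonovich equation
\begin{equation}\label{eq:ZS}
dT_t(\lambda)=\begin{pmatrix}-i\lambda\,dt&\circ\, dB_t\\ -\circ d\bar B_t& i\lambda\,dt\end{pmatrix}T_t(\lambda),\qquad T_0(\lambda)=I .
\end{equation}
It is an entire function of $\lambda$, and the eigenvalues are the zeros in $\HH$ of the entry $T_L(\lambda)_{11}$. We write $\Zc_L$ for their counting measure, with multiplicities.

\paragraph{The density of solitons:} With fibre-optic communication in mind, Kazakopoulos and Moustakas \cite{KM08} computed the Lyapunov exponent of \eqref{eq:ZS}. They inferred the mean number of eigenvalues per unit length and unit area from a non-Hermitian Thouless formula. In our normalization, these two quantities are
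\begin{equation}\label{eq:KM}
\gamma(\eta)=\eta\coth\eta-1,\qquad \rho(\eta)=\frac{\gamma''(\eta)}{2\pi}=\frac{\eta\coth\eta-1}{\pi\sinh^2\eta}.
\end{equation}
Their derivation is at the level of rigor of theoretical physics. For random Jacobi matrices, the non-Hermitian Thouless formula was used by Derrida, Jacobsen and Zeitak \cite{DJZ} and proved by Goldsheid and Khoruzhenko \cite{GK}. The tail of $\rho$ is discussed with exponential accuracy in \cite{KM12}, and the length of noise needed to create a first soliton is studied by Derevyanko \cite{Der}.

\paragraph{Extremal statistics:} Let
$$A_{L,\Lambda}:=\max\{2\Im\lambda:\ \lambda\text{ is an eigenvalue and }0\le\Re\lambda\le\Lambda\},$$
with $\max\emptyset=0$. Formula \eqref{eq:KM} suggests that about $\frac2\pi L\Lambda\,\eta e^{-2\eta}$ eigenvalues in this window lie above a large height $\eta$. This number is close to one at the height
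\begin{equation}\label{eq:h}
h_{L,\Lambda}:=\tfrac12\big(\log(L\Lambda)+\log\log(L\Lambda)-\log\pi\big).
\end{equation}

\begin{problem}\label{problem}
Prove \eqref{eq:KM}, decide whether $A_{L,\Lambda}-2h_{L,\Lambda}$ is tight, and find its limit law.
\end{problem}

The first part does not imply the others. A density of states counts eigenvalues up to an error $o(L)$, whereas only $\Oc(1)$ of them are expected above $h_{L,\Lambda}$. It also says nothing about correlations. When $L$ is fixed, all the eigenvalues are functions of the same short piece of noise.

For the self-adjoint Schr\"odinger operator with white noise potential, the corresponding question is settled. McKean \cite{McK} found the Gumbel law of the ground state, and Dumaz and Labb\'e \cite{DL} proved that the bottom of the spectrum is asymptotically Poisson. Both works count eigenvalues through the oscillations of solutions, which is not possible for complex eigenvalues. For non-self-adjoint operators, Nonnenmacher and Vogel \cite{NV} obtained local statistics in a different regime, namely small random perturbations of semiclassical operators. We know of no earlier limit theorem for individual eigenvalues of \eqref{eq:ZS}.

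\paragraph{Soliton gas point of view:} Random solutions of integrable equations are often modelled by gases of solitons with independent parameters; see the survey \cite{Sur}. Rigorous probabilistic results, such as those of Girotti, Grava, McLaughlin and Najnudel \cite{GGMN} and of Gkogkou, Mazzuca and McLaughlin \cite{GMM}, start by sampling the eigenvalues and then study the potential. Problem \ref{problem} goes in the other direction: the law of the potential is given, and independence has to be proved.

\paragraph{Our result:} We solve Problem \ref{problem}. The main theorem concerns the highest eigenvalues.

\begin{thm}\label{thm:main}
Fix $L_0>0$, and let $L\ge L_0$ and $\Lambda\ge1$ vary in any way such that $L\Lambda\to\infty$. Then the point process
$$\sum_{\lambda\in\Zc_L}\delta_{(\Re\lambda/\Lambda,\ \Im\lambda-h_{L,\Lambda})}$$
converges in law, for the vague topology, to the Poisson process on $\R^2$ with intensity $2e^{-2y}\,dx\,dy$. Moreover, for every $x\in\R$,
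$$\P\big(A_{L,\Lambda}\le \log(L\Lambda)+\log\log(L\Lambda)-\log\pi+x\big)\longrightarrow \exp(-e^{-x}).$$
\end{thm}

The eigenvalues of a square integrable potential lie in a horizontal strip. For white noise this fails on every interval, and the rate does not depend on the interval.

\begin{corollary}\label{cor:as}
For every fixed $L>0$, almost surely,
$$\limsup_{\lambda\in\Zc_L,\ \Re\lambda\to+\infty}\ \frac{\Im\lambda}{\log\Re\lambda}=\frac12 .$$
\end{corollary}

The formula of Kazakopoulos and Moustakas is the easier part of the problem. It holds in the following form.

\begin{thm}\label{thm:density}
Let $I$ be a bounded interval and $J=(\alpha,\beta)$ with $0\le\alpha<\beta\le\infty$. As $L\to\infty$,
$$\E\,\Zc_L(I+iJ)=|I|\Big(L\int_J\rho+\Oc_J(\sqrt L)\Big),\qquad \frac{\Zc_L(I+iJ)}{L}\longrightarrow|I|\int_J\rho\quad\text{in }L^1(\P).$$
In particular, the number of solitons with frequency in $I$ is asymptotic to $L|I|/2\pi$.
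\end{thm}

The proof of Theorem \ref{thm:main} rests on Mecke's characterization \cite{Mec}: a point process is Poisson if conditioning on a point and then deleting it does not change the law. Here a point is deleted by the classical Darboux transformation \cite{MS}. We show that this transformation shifts the noise by exactly the Girsanov drift created by the conditioning. The resulting identity, Proposition \ref{prop:palm}, is in the spirit of the Brownian Burke theorems of O'Connell and Yor \cite{OY} and of O'Connell's stochastic B\"acklund transformations \cite{OC}. It replaces all decorrelation estimates, in space as well as in frequency.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} describes the direction of a solution as a diffusion on the sphere and proves Theorem \ref{thm:density}. Section \ref{sec:aux} contains the exact identity, which is stated for random boundary conditions. Section \ref{sec:upper} bounds the probability of a high eigenvalue, uniformly over boundary conditions close to the true ones. In Section \ref{sec:limit} we show that these boundary conditions all give nearly the same high eigenvalues, and we conclude. Section \ref{sec:appendix} is an appendix with one estimate from potential theory.

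\subsection*{Additional remarks}
The strength of the noise is only a choice of units. If $\E|B_t|^2=\mathsf Dt$ instead of $2t$, the eigenvalues have the law of $\Zc_{\mathsf DL/2}$ dilated by $\mathsf D/2$. The product $L\Lambda$ is unchanged, and the limit law holds for $2A_{L,\Lambda}/\mathsf D$.

Our statements concern the spectral problem only. White noise just fails to belong to $H^{-1/2}$, whereas the deterministic well-posedness theory \cite{HKV} covers $H^s$ for $s>-1/2$. We make no claim about the evolution in $\tau$.

\subsection*{Notations}
We always write $\lambda=\xi+i\eta$. Lebesgue measure on $\C$ is $d^2\lambda$ or $|\cdot|$, and $D(z,r)$ is an open disc. We write $\nu(f)=\int f\,d\nu$. The Pauli matrices are $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, and $x\wedge y=x_1y_2-x_2y_1$ for $x,y\in\C^2$. The relation $f\ll g$ means $f=\Oc(g)$, and subscripts list the parameters on which the constant may depend. All constants may depend on $L_0$.

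\section{Transfer matrices and preliminary analysis}\label{sec:prelim}

\subsection{Setting}
It is convenient to make the noise isotropic. Let $W$ be a standard Brownian motion in $\R^3$, and consider
\begin{equation}\label{eq:iso}
dT_t(\lambda)=\big(-i\lambda\sigma_3\,dt+i\sigma\cdot\circ\, dW_t\big)T_t(\lambda),\qquad T_0(\lambda)=I.
\end{equation}
Then $e^{-iW^3_t\sigma_3}T_t$ solves \eqref{eq:ZS} for $B=\int e^{-2iW^3}(dW^2+i\,dW^1)$, which is a planar Brownian motion. The prefactor does not change the zeros of the $(1,1)$ entry. From now on, $T$ therefore denotes the solution of \eqref{eq:iso}. Absorbing phases into rotation invariant increments is a familiar device for the Szeg\H o recursion with random coefficients \cite{KS,CMN}.

The process $U_t=T_t(0)$ takes values in $SU(2)$, and
\begin{equation}\label{eq:UK}
T_t(\lambda)=U_tK_t(\lambda),\qquad K_t'=-i\lambda\,U_t^{-1}\sigma_3U_t\,K_t,\qquad K_0=I.
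\end{equation}
This gives a version of $T_t(\lambda)\in SL_2(\C)$ which is continuous in $(t,\lambda)$ and entire in $\lambda$. We will use three symmetries:
\begin{equation}\label{eq:sym}
\big(e^{i\xi t\sigma_3}T_t(\xi+i\eta)\big)_{t\ge0}\eqlaw\big(T_t(i\eta)\big)_{t\ge0},\qquad \sigma_1T_t(\lambda)\sigma_1\eqlaw T_t(-\lambda),\qquad T_t(\lambda)^{-1}\eqlaw T_t(-\lambda).
\end{equation}
The first two follow by applying deterministic rotations to $dW$. The third is the time reversal of a Stratonovich flow \cite{Kun}: $(T_{t-r}T_t^{-1})_{0\le r\le t}$ solves \eqref{eq:iso} with parameter $-\lambda$ and Brownian motion $(W_{t-r}-W_t)_{0\le r\le t}$.

The direction $[x]\in\Sph^2$ of a non-zero vector $x\in\C^2$ is defined by $xx^*/|x|^2=(I+[x]\cdot\sigma)/2$. Its third coordinate is $c([x])=(|x_1|^2-|x_2|^2)/|x|^2$. Thus $[e_1]$ is the north pole $k=(0,0,1)$ and $[e_2]$ is the south pole. Densities on $\Sph^2$ are taken with respect to the uniform probability measure, which is $d^2r/(\pi(1+|r|^2)^2)$ in the coordinate $r=x_2/x_1$. Two formulas follow from this expression.
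\begin{itemize}
\item[(J1)] For $T\in SL_2(\C)$, the Jacobian of $[x]\mapsto[Tx]$ is $|x|^4/|Tx|^4$.
\item[(J2)] For a holomorphic map $\psi$ with values in $\C^2\setminus\{0\}$, the Jacobian of $\lambda\mapsto[\psi(\lambda)]$ is $|\psi\wedge\partial_\lambda\psi|^2/(\pi|\psi|^4)$.
\end{itemize}

Fix $\lambda\in\C$ and a unit vector $\psi_0$. Put $\psi_t=T_t(\lambda)\psi_0$, $n_t=[\psi_t]$, $N_t=n_t\cdot\sigma$ and $c_t=c(n_t)$.

\begin{lemma}\label{lem:sphere}
We have $d\log|\psi_t|=\eta c_t\,dt$ and
\begin{align}
dN_t&=\big[\,i\sigma\cdot\circ\,dW_t-i\xi\sigma_3\,dt,\ N_t\big]+2\eta(\sigma_3-c_tN_t)\,dt,\label{eq:N}\\
dc_t&=\big(2\eta(1-c_t^2)-4c_t\big)\,dt+2(k\times n_t)\cdot dW_t.\label{eq:c}
\end{align}
The density $\pi_\eta:=\frac{\eta}{\sinh\eta}e^{\eta c}$ is invariant for $n$. The process $c$ is a diffusion on $[-1,1]$ with generator $\Lc=2e^{-\eta c}\partial_c(1-c^2)e^{\eta c}\partial_c$. Finally,
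\begin{equation}\label{eq:M}
M_t:=|\psi_t|^{-4}e^{-\eta(c_t-c_0)}=\exp\Big(-2\eta\int_0^t(k\times n_r)\cdot dW_r-2\eta^2\int_0^t|k\times n_r|^2dr\Big).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient in \eqref{eq:iso} is the sum of $\eta\sigma_3\,dt$ and an anti-Hermitian term. The chain rule applied to $|\psi|^2$ and to $N=2\psi\psi^*/|\psi|^2-I$ gives the first formula and \eqref{eq:N}. Since $[a\cdot\sigma,b\cdot\sigma]=2i(a\times b)\cdot\sigma$, equation \eqref{eq:N} reads
$$dn=2n\times\circ\, dW+2\xi\,k\times n\,dt+2\eta(k-cn)\,dt.$$
The generator of $n$ is thus $2\Delta_{\Sph^2}+2\eta\nabla c\cdot\nabla$ plus a rotation about $k$. This gives the invariance of $\pi_\eta$, equation \eqref{eq:c} and the expression of $\Lc$. Formula \eqref{eq:M} follows from \eqref{eq:c}, because $|k\times n|^2=1-c^2$.
\end{proof}

\subsection{Contraction estimates}

\begin{lemma}\label{lem:contraction}
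For $\eta\ge8$, $t\ge0$ and any initial direction,
$$\E\|T_t(\lambda)\|^{-1}\le e^{-\eta t/2},\qquad \E(1-c_t)\le\frac6\eta+3\eta e^{-\eta t}.$$
\end{lemma}

\begin{proof}
Let $w(c)=(1+c+2/\eta)^{-1}$ and $r=(1+c)w\in[0,1]$, so that $w=\eta(1-r)/2$. Using $4c=2(1+c)-2(1-c)$, we find
\begin{equation}\label{eq:lyap}
\frac{\Lc w}{w}=2r+(1-c)(4rw-2\eta r-2w)=2r-\eta(1-c)(2r^2-r+1)\le2-\tfrac78\eta(1-c).
\end{equation}
Hence $\Lc w-\eta cw\le(2-\frac34\eta)w\le-\frac\eta2w$, and $e^{\eta t/2}|\psi_t|^{-1}w(c_t)$ is a supermartingale. The minimum of $w$ is $w(1)$. Starting from $\psi_0=e_1$, we get $\E|T_te_1|^{-1}\le e^{-\eta t/2}$, which implies the first bound.

Now let $\bar w=w-w(1)=(1-c)\,w\,w(1)$. As $4/9\le w(1)\le1/2$, we have $(1-c)/6\le\bar w\le\eta/2$, and \eqref{eq:lyap} gives
$$\Lc\bar w\le1+2\bar w-\tfrac74\eta\bar w\le1-\eta\bar w.$$
Therefore $\E\bar w(c_t)\le1/\eta+(\eta/2)e^{-\eta t}$, which is the second bound.
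\end{proof}

\subsection{The density of solitons}
We follow the potential-theoretic approach of \cite{GK}. The constant $\gamma(\eta)$ of \eqref{eq:KM} is the mean of $\eta c$ under $\pi_\eta$.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Take $\psi_0=e_1$, $\eta\ge-1$ and $L\ge1$. Then
$$\log|T_L(\lambda)_{11}|=\eta\int_0^Lc_t\,dt+\frac12\log\frac{1+c_L}2 .$$
The one-dimensional diffusion $c$ starts from its highest point. So $c_t$ stochastically dominates its law under $\pi_\eta$, and hence its law under $\pi_{-1}$. Each moment of the last term is therefore bounded uniformly in $\lambda$ and $L$.

Define $p$ on $[-1,1]$ by $p(1)=0$ and
$$2(1-c^2)e^{\eta c}p'(c)=\int_{-1}^c(\gamma(\eta)-\eta x)e^{\eta x}dx .$$
The integral vanishes at $c=\pm1$, so $p$ is smooth in $(c,\eta)$. Since $\Lc p=\gamma(\eta)-\eta c$, the process $\eta\int_0^tc_r\,dr+p(c_t)-\gamma(\eta)t$ is a martingale, with bracket $\Oc(t)$. Consequently, locally uniformly in $\eta\ge -1$,
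\begin{equation}\label{eq:onepoint}
Y(\eta):=\E\log|T_L(\lambda)_{11}|=L\gamma(\eta)+\Oc(1),\qquad \E\big|\log|T_L(\lambda)_{11}|-L\gamma(\eta)\big|\ll\sqrt L .
\end{equation}

The function $Y$ is subharmonic in $\lambda$ and does not depend on $\xi$. It is thus convex on $(-1,\infty)$, and $\E\Zc_L=\frac1{2\pi}d\xi\otimes Y''(d\eta)$ on $\HH$. Comparing the one-sided derivatives of $Y$ with difference quotients of step $\frac12L^{-1/2}$ gives $Y'(\eta\pm)=L\gamma'(\eta)+\Oc_\eta(\sqrt L)$ for every $\eta\ge0$. The domination above also gives $L\gamma(\eta)-\Oc(1)\le Y(\eta)\le L\eta$ uniformly in $\eta\ge0$, so that $Y'(\infty)=L=L\gamma'(\infty)$. This proves the formula for the mean.

For $f\in C_c^\infty(\HH)$ we have $\Zc_L(f)=\frac1{2\pi}\int\Delta f\,\log|T_L(\lambda)_{11}|\,d^2\lambda$. By \eqref{eq:onepoint}, $\Zc_L(f)/L\to\int f\rho$ in $L^1(\P)$. Choose $0\le f\le\mathbf 1_{I+iJ}$ with $\int f\rho$ close to $|I|\int_J\rho$. The non-negative variable $(\Zc_L(I+iJ)-\Zc_L(f))/L$ then has a small mean for large $L$, and the convergence follows. Finally, $\int_0^\infty\rho=(\gamma'(\infty)-\gamma'(0))/2\pi=1/2\pi$.
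\end{proof}

\section{An auxiliary white noise}\label{sec:aux}

For two directions $u,v$, represented by non-zero vectors, let $\Zc^{u,v}$ be the counting measure of the zeros in $\HH$ of
$$\mu\mapsto T_L(\mu)u\wedge v.$$
We set $\Zc^{u,v}=0$ if this function vanishes identically. Thus $\Zc_L=\Zc^{e_1,e_2}$.

\subsection{Removing a soliton}
Fix $\lambda\in\HH$ and a unit vector $\psi_0$, and keep the notation of Lemma \ref{lem:sphere}. Define
$$\widetilde W_t:=W_t+2\eta\int_0^tk\times n_r\,dr .$$
Let $\widetilde T$ and $\widetilde\Zc$ be constructed from $\widetilde W$ in the same way as $T$ and $\Zc$ from $W$.

\begin{lemma}\label{lem:darboux}
Under the probability measure $M_L\cdot\P$, the process $\widetilde W$ is a Brownian motion on $[0,L]$. Moreover, almost surely,
\begin{equation}\label{eq:darboux}
\widetilde T_t(\bar\lambda)\psi_0=\frac{\psi_t}{|\psi_t|^2},\qquad\quad \widetilde T_L(\mu)\psi_0\wedge\psi_L=\frac{\mu-\bar\lambda}{\mu-\lambda}\;T_L(\mu)\psi_0\wedge\psi_L\quad(\mu\ne\lambda).
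\end{equation}
\end{lemma}

\begin{proof}
The first claim is Girsanov's theorem applied to \eqref{eq:M}. Let $Q=\eta[\sigma_3,N]$, so that $i\sigma\cdot d\widetilde W=i\sigma\cdot dW+Q\,dt$. From $N^2=I$, $N\psi=\psi$ and $N\sigma_3+\sigma_3N=2cI$, we obtain
$$Q\psi=2\eta(\sigma_3-c)\psi,\qquad QN=2\eta(\sigma_3-cN).$$
The first relation gives $(-i\bar\lambda\sigma_3+Q)\psi=(-i\lambda\sigma_3-2\eta c)\psi$. Since $d\log|\psi|=\eta c\,dt$, the vector $\psi/|\psi|^2$ solves the equation driven by $\widetilde W$ with parameter $\bar\lambda$. This is the first identity in \eqref{eq:darboux}.

Next, consider the Darboux matrix $G_t=(\mu-\xi)I-i\eta N_t$, and write $dS=-i\mu\sigma_3\,dt+i\sigma\cdot\circ\,dW$. By \eqref{eq:N}, the second relation, and $[\sigma_3,G]=-iQ$,
$$dG=[dS+i(\mu-\xi)\sigma_3\,dt,\,G]-i\eta\,QN\,dt=[dS,G]+QG\,dt .$$
Therefore $d(GT(\mu))=(dS+Q\,dt)\,GT(\mu)$, which means that $G_tT_t(\mu)=\widetilde T_t(\mu)G_0$. Now $G_t\psi_t=(\mu-\lambda)\psi_t$ and $\det G_t=(\mu-\lambda)(\mu-\bar\lambda)$. Hence
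$$(\mu-\lambda)^2\,\widetilde T_L(\mu)\psi_0\wedge\psi_L=G_LT_L(\mu)\psi_0\wedge G_L\psi_L=(\mu-\lambda)(\mu-\bar\lambda)\,T_L(\mu)\psi_0\wedge\psi_L .$$
By continuity, this holds for all $\mu$ simultaneously.
\end{proof}

\subsection{The exact Palm formula}
For a continuous path $\varphi:[0,L]\to\C^2\setminus\{0\}$, put
$$\Theta(\varphi):=\Big|\int_0^L2\varphi_{t,1}\varphi_{t,2}\,dt\Big|^2\Big/\int_0^L|\varphi_t|^4dt .$$
This quantity does not change if $\varphi$ is multiplied by a non-zero constant. Let $s$ be uniform on $[0,L]$ and $x$ a uniform unit vector of $\C^2$, with $s$, $x$ and $W$ independent. For $\lambda\in\HH$ and $0\le t\le L$, define
\begin{equation}\label{eq:chi}
\chi_t:=T_t(\bar\lambda)T_s(\bar\lambda)^{-1}x,\qquad\varphi_t:=\chi_t/|\chi_t|^2,\qquad m_t:=[\chi_t].
\end{equation}

\begin{proposition}\label{prop:palm}
Let $u,v$ be random directions with densities $g_0,g_1$, such that $u$, $v$ and $W$ are independent. For every measurable $H\ge0$,
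\begin{multline*}
\E\sum_{\lambda\in\Zc^{u,v}}H(\lambda,\Zc^{u,v}-\delta_\lambda)\\
=\frac L\pi\int_\HH\E\Big[\Theta(\varphi)\,g_0(m_0)\,g_1(m_L)\,e^{\eta(c(m_L)-c(m_0))}\,H(\lambda,\Zc^{m_0,m_L})\Big]d^2\lambda .
\end{multline*}
\end{proposition}

\begin{proof}
Condition on $W$ and on $u=[\psi_0]$, with $|\psi_0|=1$. The points of $\Zc^{u,v}$ are the preimages of $v$ under the holomorphic map $\lambda\mapsto n_L$, and they are simple for almost every $v$. The coefficient of \eqref{eq:iso} is traceless, so
$$d(\psi\wedge\partial_\lambda\psi)=\psi\wedge(-i\sigma_3\psi)\,dt=2i\psi_{t,1}\psi_{t,2}\,dt .$$
By (J2), the Jacobian of $\lambda\mapsto n_L$ is $\pi^{-1}\Theta(\psi)|\psi_L|^{-4}\int_0^L|\psi_s|^4ds$. Integrating over $v$ with the area formula, we find that the left-hand side equals
$$\frac1\pi\int_\HH d^2\lambda\int_0^Lds\int_{\Sph^2}du\ \E\Big[\Theta(\psi)\,g_0(n_0)\,g_1(n_L)\,\frac{|\psi_s|^4}{|\psi_L|^4}\,H(\lambda,\Zc^{n_0,n_L}-\delta_\lambda)\Big].$$

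Fix $\lambda$, $s$ and $u$. By \eqref{eq:M}, $|\psi_L|^{-4}=M_L\,e^{\eta(c_L-c_0)}$. By \eqref{eq:darboux}, $\Zc^{n_0,n_L}-\delta_\lambda=\widetilde\Zc^{n_0,n_L}$ whenever $\Theta(\psi)\ne0$, and
$$\psi_t=\frac{\widetilde T_t(\bar\lambda)\psi_0}{|\widetilde T_t(\bar\lambda)\psi_0|^2}.$$
Apart from the factor $M_L$, the integrand is thus a function of $\widetilde W$ and $u$. By Lemma \ref{lem:darboux}, we may drop this factor and replace $\widetilde W$ by $W$. The factor $|\psi_s|^4$ becomes $|T_s(\bar\lambda)\psi_0|^{-4}$. By (J1), this is the Jacobian of $u\mapsto[x]:=[T_s(\bar\lambda)\psi_0]$. For fixed $W$, we change variables from $u$ to $[x]$, which gives the right-hand side.
\end{proof}

\subsection{The weight of a tall soliton}
High in the half-plane, the weight in Proposition \ref{prop:palm} becomes deterministic.

\begin{lemma}\label{lem:weight}
As $\eta\to\infty$, uniformly in $\xi\in\R$ and $L\ge L_0$, we have $\E|\eta\Theta(\varphi)-1|\to0$. Moreover, for $r\ge 1$,
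\begin{equation}\label{eq:ends}
\P\big(\eta(1-c(m_0))>r\big)+\P\big(\eta(1+c(m_L))>r\big)\ll r^{-1}+\eta^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $e^{i\xi t\sigma_3}$ preserve $|\varphi_t|$, $\varphi_{t,1}\varphi_{t,2}$ and $c$. By \eqref{eq:sym}, we may assume $\xi=0$. Outside an event of probability $\Oc(\eta^{-1/2})$, we have
\begin{equation}\label{eq:inside}
\min(s,L-s)\ge\eta^{-1/2}.
\end{equation}
Given $s$, it follows from \eqref{eq:sym} that $c(m_0)$ and $-c(m_L)$ are distributed as $c_s$ and $c_{L-s}$, for the parameter $i\eta$ and a uniform initial direction. So \eqref{eq:ends} follows from Lemma \ref{lem:contraction} and Markov's inequality. In the rest of the proof we condition on $s$.

\paragraph{Step 1: Exponential decay.} If $T\in SL_2(\C)$ has norm $a$, then $T^{-1}$ also has norm $a$, and
$$\E|Tx|^{-2}=\int_0^1\frac{dp}{a^2p+a^{-2}(1-p)}\le\int_0^1\frac{dp}{(a^2p)^{3/4}(a^{-2}(1-p))^{1/4}}\ll\frac1a .$$
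By Lemma \ref{lem:contraction} and \eqref{eq:sym}, for $t$ on either side of $s$,
\begin{equation}\label{eq:decay}
\E|\varphi_t|^2=\E|\chi_t|^{-2}\ll e^{-\eta|t-s|/2}.
\end{equation}

\paragraph{Step 2: Uniform integrability.} Let $I_j=\eta\int_0^L|\varphi_t|^jdt$. The function $\log|\varphi_t|$ is $\eta$-Lipschitz and vanishes at $s$, so $I_4\gg1$ as soon as $\eta L\ge2$. H\"older's inequality gives $I_2\le I_1^{2/3}I_4^{1/3}$. Hence
$$\eta\Theta(\varphi)\le I_2^2/I_4\ll I_1^{4/3}.$$
By \eqref{eq:decay} and Minkowski's inequality, $\E I_1^2\ll1$. Thus $\E(\eta\Theta(\varphi))^{3/2}\ll1$ for every $s$. It remains to prove convergence in probability, uniformly over $s$ satisfying \eqref{eq:inside}.

\paragraph{Step 3: The limiting profile.} Put $t=s+y/\eta$ and fix $A>1$. Uniformly in $|y|\le A$, the matrix $U_tU_s^{-1}$ tends to $I$ in probability. By \eqref{eq:UK}, $\chi_t$ then tends to $e^{-y\sigma_3}x$ in the same sense.

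By \eqref{eq:decay}, the contribution of $|y|>A-1$ to $I_2$ has mean $\Oc(e^{-A/2})$. It bounds the contribution of $|y|>A$ to $\eta\int2|\varphi_{t,1}\varphi_{t,2}|\,dt$. By the Lipschitz property, a constant times its square bounds the contribution of $|y|>A$ to $I_4$. These tails are therefore negligible as $A\to\infty$.

Finally, $|e^{-y\sigma_3}x|^2=2|x_1x_2|\cosh(2y-2y_0)$ for some $y_0$, and $\int_\R\cosh^{-2}(2y)\,dy=1$. We obtain, in probability,
$$\eta\int_0^L2\varphi_{t,1}\varphi_{t,2}\,dt\longrightarrow\frac{2x_1x_2}{4|x_1x_2|^2},\qquad I_4\longrightarrow\frac1{4|x_1x_2|^2}.$$
Hence $\eta\Theta(\varphi)\to1$.
\end{proof}

\begin{corollary}\label{cor:mecke}
Fix $A>0$. Let $u,v$ have densities $\pi_h,\pi_{-h}$, with $u$, $v$ and $W$ independent. Let $S\subset\{|\eta-h|\le A\}$ be a bounded Borel set and let $0\le H\le1$. As $h\to\infty$, uniformly in $S$, $H$ and $L\ge L_0$,
$$\E\sum_{\lambda\in\Zc^{u,v}\cap S}H(\lambda,\Zc^{u,v}-\delta_\lambda)=\frac{4hL}\pi\int_Se^{-2\eta}\,\E H(\lambda,\Zc^{m_0,m_L})\,d^2\lambda+o\big(Lhe^{-2h}|S|\big).$$
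In particular, $\E\Zc^{u,v}(S)\ll_ALhe^{-2h}|S|$ for large $h$.
\end{corollary}

\begin{proof}
The weight in Proposition \ref{prop:palm} is
$$\Theta(\varphi)\,(h/\sinh h)^2\,e^{(h-\eta)(c(m_0)-c(m_L))}.$$
The last factor is bounded, and $c(m_0)-c(m_L)\to2$ in probability by \eqref{eq:ends}. By Lemma \ref{lem:weight}, the weight divided by $4he^{-2\eta}$ tends to $1$ in $L^1(\P)$, uniformly.
\end{proof}

\section{The upper bound}\label{sec:upper}

The boundary conditions $m_0,m_L$ in Corollary \ref{cor:mecke} are close to the poles, but they depend on $W$. We therefore need estimates which hold for all such boundary conditions at once. In this section $A\ge1$ is fixed, $h$ is large in terms of $A$, and $L\ge L_0$. For $a,b\in\C$, put
$$u_a=(1,a/\sqrt h),\qquad v_b=(b/\sqrt h,1),\qquad F(\mu;a,b)=T_L(\mu)u_a\wedge v_b,\qquad\Zc_{a,b}=\Zc^{u_a,v_b}.$$
Then $\Zc_{0,0}=\Zc_L$, and $F$ is affine in each of $a$ and $b$. Note that
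\begin{equation}\label{eq:coord}
1-c([u_a])=\frac{2|a|^2}{h+|a|^2},\qquad1+c([v_b])=\frac{2|b|^2}{h+|b|^2}.
\end{equation}
If $h/2\le\eta\le2h$ and $[u_a]$ has law $\pi_\eta$, then the Lebesgue density of $a$ is at least
\begin{equation}\label{eq:density}
\pi^{-1}(1+|a|^2)^{-2}e^{-4|a|^2}.
\end{equation}
The same holds for $b$ if $[v_b]$ has law $\pi_{-\eta}$.

For $r\ge1$, we say that $z$ is \emph{$r$-active} if $F(\cdot\,;a,b)$ has a zero in $D(z,1)$ for some $|a|,|b|\le r$. The aim of this section is the following bound.

\begin{proposition}\label{prop:upper}
If $|\Im z-h|\le A$, then $\P(z\text{ is }r\text{-active})\ll_{A,r}Lhe^{-2h}$.
\end{proposition}

\subsection{The set where the boundary conditions matter}
For $R\ge2$, let $\Bc_R$ be the closed set of all $\mu$ such that $F(\mu;a,b)=0$ for some $|a|,|b|\le R$. The next bound is smaller than the one in Proposition \ref{prop:upper} by the factor $Lh$. This gain will be essential in Section \ref{sec:limit}.

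\begin{lemma}\label{lem:bad}
If $|\Im\mu-h|\le A+4$, then $\P(\mu\in\Bc_R)\ll_{A,R}e^{-2h}$.
\end{lemma}

\begin{proof}
The equation $F(\mu;a,b)=0$ reads $b=\mathfrak m(a)$, where $\mathfrak m$ is a M\"obius map. Suppose that $b_0=\mathfrak m(a_0)$ with $|a_0|,|b_0|\le R$. For some $p\in\C$,
$$\mathfrak m(a)-b_0=\frac{\mathfrak m'(a_0)(a-a_0)}{1+p(a-a_0)}.$$
If $|\mathfrak m'(a_0)|\le1$, then $|\mathfrak m(a)-b_0|\le1$ whenever $|a-a_0|\le1$ and $\Re(p(a-a_0))\ge0$. If $|\mathfrak m'(a_0)|>1$, the same argument applies to $\mathfrak m^{-1}$. So on the event $\{\mu\in\Bc_R\}$, one of the sets
$$\{a:\ |a|,|\mathfrak m(a)|\le R+1\},\qquad\{b:\ |b|,|\mathfrak m^{-1}(b)|\le R+1\}$$
has area at least $\pi/2$.

Let $\eta=\Im\mu$. By \eqref{eq:density} and the invariance of $\pi_\eta$, the expected area of the first set is at most a constant, depending on $R$, times the $\pi_\eta$-measure of the cap $\{[v_b]:|b|\le R+1\}$. This cap has uniform measure at most $(R+1)^2/h$, and $\pi_\eta\ll_R\eta e^{-2\eta}$ on it by \eqref{eq:coord}. The expected area is thus $\Oc_{A,R}(e^{-2h})$. The second set is treated in the same way, using $T_L(\mu)^{-1}\eqlaw T_L(-\mu)$ and the invariant density $\pi_{-\eta}$. Markov's inequality concludes.
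\end{proof}

\subsection{Comparison with the averaged zeros}
Define
$$\Nc(\mu):=\frac1{\pi^2}\int_{|a|,|b|\le1}\log|F(\mu;a,b)|\,d^2a\,d^2b,\qquad\nu:=\frac1{2\pi}\Delta\Nc .$$
As $T_L(\mu)$ is invertible, the polynomial $F(\mu;\cdot,\cdot)$ is never zero. So $\Nc$ is a finite subharmonic function, and on $\HH$ the measure $\nu$ is the average of the measures $\Zc_{a,b}$ over the unit bidisc. By \eqref{eq:density} and Corollary \ref{cor:mecke},
\begin{equation}\label{eq:nu}
\E\,\nu(D(z,4))\ll_ALhe^{-2h}\qquad\text{for }|\Im z-h|\le A .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $r,M\ge1$, $R\ge4r$, $\delta\le1$ and $\Im z>4$. Assume that $\nu(D(z,4))\le M$ and $|\Bc_R\cap D(z,4)|\le\delta$. Then for all $|a|,|b|\le r$, the function $F(\cdot\,;a,b)$ is not identically zero, and for all $\phi\in C_c^2(D(z,2))$,
$$|\Zc_{a,b}(\phi)-\nu(\phi)|\le\|\Delta\phi\|_\infty\big(8r/R+C_{r,M}\sqrt\delta\big).$$
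\end{lemma}

\begin{proof}
The function $F(\cdot\,;a,b)$ has no zero outside $\Bc_R$, which proves the first claim. Let $d=\log|F(\cdot\,;a,b)|-\Nc$. For an affine function $\ell$ of one variable, the supremum of $\log|\ell|$ on $D(0,r)$ exceeds its average on $D(0,1)$ by at most a constant depending on $r$. Applying this in $a$ and then in $b$ gives $d\le C_r$ everywhere.

If $\mu\notin\Bc_R$, then $\Nc(\mu)=\log|F(\mu;0,0)|$ by the mean value property. In addition,
$$\frac{F(\mu;a,b)}{F(\mu;0,0)}=\frac{F(\mu;a,b)}{F(\mu;0,b)}\cdot\frac{F(\mu;0,b)}{F(\mu;0,0)}=\Big(1-\frac a{a_*}\Big)\Big(1-\frac b{b_*}\Big)$$
with $R<|a_*|,|b_*|\le\infty$. So $|d|\le4r/R$ outside $\Bc_R$. Since $\Zc_{a,b}(\phi)-\nu(\phi)=\frac1{2\pi}\int d\,\Delta\phi$, the result follows from Lemma \ref{lem:subharmonic} in the appendix.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
Let $\phi$ be the translate by $z$ of a fixed smooth function with values in $[0,1]$, equal to $1$ on $D(0,1)$ and compactly supported in $D(0,2)$. Take $M=1$. Choose $R$ and $\delta$, depending only on $r$, so that the error in Lemma \ref{lem:compare} is less than $1/2$.

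If $\nu(D(z,4))\le1/2$ and $|\Bc_R\cap D(z,4)|\le\delta$, then $\Zc_{a,b}(\phi)<1$ for all $|a|,|b|\le r$, so $z$ is not $r$-active. By \eqref{eq:nu} and Lemma \ref{lem:bad},
$$\P(z\text{ is }r\text{-active})\le2\,\E\nu(D(z,4))+\delta^{-1}\E|\Bc_R\cap D(z,4)|\ll_{A,r}Lhe^{-2h}+e^{-2h}.$$
As $Lh\ge1$ for large $h$, this proves the proposition. \qed

\medskip
Taking $h=\Im z$ and $A=r=1$, we obtain in particular, for $\Im z$ large enough,
\begin{equation}\label{eq:tail}
\P\big(\Zc_L(D(z,1))\ge1\big)\ll L\,(\Im z)\,e^{-2\Im z}.
\end{equation}

\section{The limit law}\label{sec:limit}

We now take $h=h_{L,\Lambda}$ and let $L\Lambda\to\infty$ as in Theorem \ref{thm:main}. By \eqref{eq:h},
\begin{equation}\label{eq:normalization}
h\to\infty,\qquad\frac2\pi L\Lambda\,he^{-2h}\to1 .
\end{equation}
Fix a non-negative $f\in C_c^\infty(\R^2)$ and put $f_h(\lambda)=f(\xi/\Lambda,\eta-h)$. Constants may depend on $f$.

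\subsection{Forgetting the boundary conditions}

\begin{proposition}\label{prop:forget}
For every $r\ge1$, we have $\sup_{|a|,|b|\le r}|\Zc_{a,b}(f_h)-\Zc_L(f_h)|\to0$ in probability.
\end{proposition}

\begin{proof}
Using a partition of unity invariant under $\Z+i\Z$, write $f_h=\sum_z\phi_z$ with $\phi_z\in C_c^\infty(D(z,1))$. The sum runs over $\Oc(\Lambda)$ lattice points, all with $\Im z=h+\Oc(1)$. Since $\Lambda\ge1$, we have $\|\Delta\phi_z\|_\infty\ll1$. By Proposition \ref{prop:upper}, \eqref{eq:nu}, Lemma \ref{lem:bad} and \eqref{eq:normalization},
$$\E\,\#\{z:\ z\text{ is }r\text{-active}\}\ll_r1,\qquad\E\sum_z\nu(D(z,4))\ll1,\qquad\E\sum_z|\Bc_R\cap D(z,4)|\ll_R\frac1{Lh}.$$
Fix $M\ge1$, $R\ge4r$ and $\delta\le1$. With probability at least $1-\Oc_r(1/M)-o(1)$, the first two random variables are at most $M$ and the third is at most $\delta$. Only the $r$-active points contribute to $\Zc_{a,b}(f_h)$ when $|a|,|b|\le r$. On this event, we apply Lemma \ref{lem:compare} at each of them, to $(a,b)$ and to $(0,0)$. This gives
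$$\sup_{|a|,|b|\le r}|\Zc_{a,b}(f_h)-\Zc_{0,0}(f_h)|\ll M\big(r/R+C_{r,M}\sqrt\delta\big).$$
We conclude by choosing first $M$ large, and then $R$ large and $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Poisson convergence:} Let $u,v$ be as in Corollary \ref{cor:mecke}. We have $\E(1-c(u))=\E(1+c(v))\le1/h$. So by \eqref{eq:coord}, the coordinates $(a,b)$ of the pair $(u,v)$ are tight as $h\to\infty$. By \eqref{eq:ends}, the same is true for the pair $(m_0,m_L)$, uniformly in $\lambda$ in the support of $f_h$. Because Proposition \ref{prop:forget} controls a supremum over $(a,b)$, it applies to both pairs, whatever their dependence on $W$.

Set $\Phi(\theta)=\E e^{-\theta\Zc^{u,v}(f_h)}$. We have shown that, uniformly in $\theta\in[0,1]$ and in $\lambda$ in the support of $f_h$,
\begin{equation}\label{eq:same}
\E e^{-\theta\Zc_L(f_h)}=\Phi(\theta)+o(1),\qquad\E e^{-\theta\Zc^{m_0,m_L}(f_h)}=\Phi(\theta)+o(1).
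\end{equation}
The variable $\Zc^{u,v}(f_h)$ is integrable, so $\Phi$ is continuously differentiable. Corollary \ref{cor:mecke}, \eqref{eq:same} and \eqref{eq:normalization} give, uniformly in $\theta\in[0,1]$,
\begin{align*}
-\Phi'(\theta)&=\E\sum_{\lambda\in\Zc^{u,v}}f_h(\lambda)e^{-\theta f_h(\lambda)}\,e^{-\theta(\Zc^{u,v}-\delta_\lambda)(f_h)}\\
&=\frac{4hL}\pi\int f_h(\lambda)e^{-\theta f_h(\lambda)}e^{-2\eta}\ \E e^{-\theta\Zc^{m_0,m_L}(f_h)}\,d^2\lambda+o(1)\\
&=\Phi(\theta)\int_{\R^2}fe^{-\theta f}\,2e^{-2y}dx\,dy+o(1).
\end{align*}
Since $\Phi(0)=1$, integrating this differential equation and using \eqref{eq:same} yields
$$\E e^{-\Zc_L(f_h)}\longrightarrow\exp\Big(-\int_{\R^2}(1-e^{-f})\,2e^{-2y}dx\,dy\Big).$$
The limit is the Laplace functional of the Poisson process in the statement, and the first assertion follows.

\paragraph{The maximum:} The discs $D(z,1)$, $z\in\Z+i\Z$, cover the plane. Summing \eqref{eq:tail} over these discs, we obtain for $A\ge1$
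$$\P(A_{L,\Lambda}>2h+2A)\ll L\Lambda\sum_{j\ge h+A-1}je^{-2j}\ll Ae^{-2A}.$$
For $A>x/2$, the first assertion shows that the probability of having no rescaled point in $[0,1]\times(x/2,A]$ tends to $\exp(-e^{-x}+e^{-2A})$. Letting $A\to\infty$ gives $\P(A_{L,\Lambda}\le2h+x)\to\exp(-e^{-x})$. \qed

\subsection{Proof of Corollary \ref{cor:as}}
Fix $L$ and $\varepsilon>0$. The bounds \eqref{eq:tail} are summable over the lattice points $z$ with $\Re z$ large and $\Im z\ge(\frac12+\varepsilon)\log\Re z$. By the Borel--Cantelli lemma, the upper limit is almost surely at most $1/2$.

These bounds are also summable over the high lattice points of any vertical strip of finite width. Almost surely, such a strip therefore contains only finitely many eigenvalues. By Theorem \ref{thm:main}, $A_{L,\Lambda}/\log\Lambda\to1$ in probability, and hence almost surely along a sequence $\Lambda_j\to\infty$. The corresponding eigenvalues $\lambda_j$ satisfy $\Re\lambda_j\to\infty$, $\Re\lambda_j\le\Lambda_j$ and $\Im\lambda_j\sim\frac12\log\Lambda_j$. So the upper limit is at least $1/2$. \qed

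\section{Appendix: A classical estimate on subharmonic functions}\label{sec:appendix}

We use the Riesz decomposition and Harnack's inequality, for which we refer to \cite{Ran}. Write $D_j=D(z,j)$.

\begin{lemma}\label{lem:subharmonic}
Let $g$ and $\Nc$ be subharmonic on $D_4$ and not identically $-\infty$, with $\frac1{2\pi}\Delta\Nc(D_4)\le M$. Let $d=g-\Nc$. Assume that $d\le C_0$ on $D_4$, and that $|d|\le\varepsilon\le1$ outside a set $E\subset D_4$ of area at most $\delta\le1$. Then
$$\int_{D_2}|d|\le4\pi\varepsilon+\Oc_{C_0,M}(\sqrt\delta).$$
\end{lemma}

\begin{proof}
Let $\nu=\frac1{2\pi}\Delta\Nc$ and $p(\mu)=\int_{D_4}\log(|\mu-\zeta|/8)\,d\nu(\zeta)$. Then $p\le0$ on $D_4$ and $\|p\|_{L^2(D_4)}\ll M$. Since $\Nc-p$ is harmonic on $D_4$, the function $C_0-d-p$ agrees almost everywhere with a non-negative superharmonic function $w$. The set $D_1\setminus E$ has area at least $\pi-1$, so it contains a point $z_0$ with $w(z_0)\ll_{C_0,M}1$.

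Write $w=w_1+w_2$, where $w_1$ is the Green potential in $D_4$ of the part of the Riesz measure of $w$ carried by $D_3$. Then $w_2$ is non-negative and harmonic in $D_3$, so $w_2\ll w(z_0)$ on $D_2$ by Harnack's inequality. The Green function of $D_4$ is bounded below on $D_1\times D_3$, so the mass defining $w_1$ is $\Oc(w(z_0))$. The logarithm being locally square integrable, $\|w_1\|_{L^2(D_2)}\ll w(z_0)$.

It follows that $\|d\|_{L^2(D_2)}\ll_{C_0,M}1$. We bound $|d|$ by $\varepsilon$ on $D_2\setminus E$, and apply the Cauchy--Schwarz inequality on $D_2\cap E$.
\end{proof}

\end{document}
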